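\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bv}{\mathbf{v}}

\title{On the Cost of Exact Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a file of size $B$ spread over $n$ nodes of capacity $\alpha$, so that any $k$ nodes determine the file, and any node can be rebuilt exactly by downloading $\beta$ from each of any $d$ other nodes. Storage systems call for small $\alpha$ and small $\beta$, and the two demands conflict. To our knowledge, for codes that are not assumed to be linear the optimal tradeoff has been determined only when $k\leq 3$ or $k=d=4$.

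We determine the tradeoff whenever $k=d$. We show that every code satisfies a family of inequalities that was previously known for linear codes and is attained by determinant codes. Thus non-linear codes bring no gain in this case. Our proof also shows that the rate bound $r/(r+1)$ for codes with locality $r$ remains valid when $r$ measures the repair traffic instead of the number of nodes contacted.

We then turn to $k<d$, where Elyasi and Mohajer conjectured that the tradeoff is given by $B\leq k\alpha$ together with $k$ further inequalities. We prove the first two and the last two of these for all codes and all parameters. This determines the tradeoff for $k\leq 4$ and every $d$ and $n$.
\end{abstract}

\section{Introduction}\label{Sec:Introduction}

A distributed storage system protects a file by encoding it into $n$ pieces that are kept on different nodes. Nodes fail regularly, and each failure triggers a repair in which the lost piece is recomputed from data sent by surviving nodes. The system pays for the space it occupies and for the traffic that repairs generate. Replication is wasteful in the first respect, and a Reed--Solomon code with naive repair is wasteful in the second.

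Regenerating codes~\cite{DGWWR} were introduced to interpolate between these extremes. A file of size $B$ is stored on nodes of capacity $\alpha$. Any $k$ nodes suffice to read the file, and any $d\geq k$ nodes can replace a failed one by sending $\beta$ each. If the replacement only has to preserve these two properties, the feasible parameters are described by the cut-set bound
\begin{equation}
\label{Eqn:CutSet}
B\leq \sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
In practice one wants the new node to hold the very data that was lost. This is called {\it exact repair}. Under exact repair the bound~(\ref{Eqn:CutSet}) is not tight~\cite{Tian433}, and finding the true tradeoff is a long-standing open problem.

A simple family of codes with $k=d$ and $n=d+1$ is given by {\it layered codes}~\cite{TSAVK}. Fix $1\leq\mu\leq d$. For each group of $\mu+1$ nodes take $\mu$ fresh file symbols and their sum, and give one of these symbols to each node of the group. A lost symbol is recomputed inside its group. The parameters are
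\begin{equation}
\label{Eqn:Layered}
\alpha=\binom{d}{\mu},\qquad \beta=\binom{d-1}{\mu-1},\qquad B=\mu\binom{d+1}{\mu+1}.
\end{equation}
Determinant codes~\cite{EM16} have the same parameters for every $n>d$, and cascade codes~\cite{EM20} extend them to all $k\leq d$. Elyasi and Mohajer~\cite{EM20} conjectured that no exact-repair code is better than a mixture of cascade codes.

\subsection{Our results}

All our bounds are information theoretic. They hold over every alphabet and place no restriction on the encoding or repair functions.

Our first result settles the case $k=d$. We show that every exact-repair code satisfies
\begin{equation}
\label{Eqn:IntroMain}
\binom{\ell+1}{2}B\leq \binom{\ell}{2}(d+1)\alpha+\binom{d+1}{2}\beta\qquad\mbox{for all integers }\ell\geq 1.
\end{equation}
The parameters~(\ref{Eqn:Layered}) meet~(\ref{Eqn:IntroMain}) with equality when $\mu\in\{\ell-1,\ell\}$. Hence for $k=d$ and every $n$ these inequalities and the trivial bound $B\leq d\alpha$ describe the whole tradeoff.

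The proof follows the plan that Gopalan, Huang, Simitci and Yekhanin~\cite{GHSY} used to bound the redundancy of codes with locality. They collect local dependencies step by step, and compare how much the size and the rank of the collected set grow in each step. In a regenerating code a helper sends an arbitrary function of its content, so there may be no symbols to collect. We instead collect random variables that imitate the dependent part of each node, and track the repair traffic along with size and rank. One consequence is a rate bound in the style of~\cite{GHSY}: if repairing a node takes $r$ nodes' worth of traffic on average, then the rate is at most $r/(r+1)$, however many helpers take part.

Our second result concerns $k<d$. The conjectured region is cut out by $B\leq k\alpha$ and $k$ inequalities $L_1\geq 0,\ldots,L_k\geq 0$. The first and the last follow from~(\ref{Eqn:CutSet}). We prove $L_2\geq 0$ and $L_{k-1}\geq 0$ for all $k$ and $d$. This establishes the conjecture for $k\leq 4$, and shows that for $k=5$ all five cascade codes lie on the boundary of the region. We do not prove the conjecture in full: the inequalities $L_\ell\geq 0$ with $3\leq \ell\leq k-2$ are left open when $k<d$.

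\subsection{Related work}

Three lines of work bear on our results.

{\it Bounds for arbitrary codes.} The two extreme points of~(\ref{Eqn:CutSet}) can be attained or approached with exact repair~\cite{RSK,CJMRS}, while most interior points cannot be attained~\cite{SRKR}. Tian determined the region for $(n,k,d)=(4,3,3)$ and $(5,4,4)$ with the help of a computer~\cite{Tian433,Tian544}. Further outer bounds appear in~\cite{SSK14,Duursma14,MT}. The bound of~\cite{SSK14} is tight for $k=3$~\cite{SSK15,EM20}. As far as we know, the region had not been determined in any other case with $k\geq 3$. Our induction for $k<d$ conditions on a node and on the data sent to repair it. Both operations are familiar from this literature, see~\cite{SRKR,Duursma19}.

\smallskip

{\it Bounds for linear codes.} For linear codes the inequalities~(\ref{Eqn:IntroMain}) were proved independently by Elyasi, Mohajer and Tandon~\cite{EMT}, by Prakash and Krishnan~\cite{PK}, and by Duursma~\cite{Duursma19}. These are the results closest to ours. Their proofs work with the dual code and with intersections of subspaces, which have no counterpart for general random variables. The rounds of our algorithm are modelled on the iterated intersections of~\cite{PK}. What is new is a way to perform a round without linear structure, together with an accounting in which every resulting error has the favorable sign. The device that replaces intersection is the copy construction of Zhang and Yeung~\cite{ZY}, see also~\cite{DFZ}.

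\smallskip

{\it Codes with locality.} A code in which every symbol is a function of $r$ others has rate at most $r/(r+1)$. This follows from~\cite{GHSY} for linear codes, and was extended to non-linear and vector codes in~\cite{PD,TB}. These works charge for each helper that is contacted. We charge only for the information it sends.

\subsection{Organization}

Section~\ref{Sec:Preliminaries} gives the definitions and the parameters of cascade codes. In section~\ref{Sec:LowerBound} we prove~(\ref{Eqn:IntroMain}) and derive the tradeoff for $k=d$ and the rate bound. Section~\ref{Sec:General} treats general $k\leq d$. It first collects numerical facts about the conjectured boundary and then carries out the induction.

\section{Preliminaries}\label{Sec:Preliminaries}

We use the following notation.
\begin{itemize}
\item Random variables take finitely many values, and $H$ and $I$ denote entropy and mutual information;
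\item For nodes $Z_1,\ldots,Z_n$ we write $Z=(Z_1,\ldots,Z_n)$ and $Z_{<i}=(Z_1,\ldots,Z_{i-1})$;
\item $S_{ij}$ is the message from node $i$ to node $j$, and $S_{*j}=(S_{ij})_{i\neq j}$;
\item $U\preceq V$ means that $U$ is a function of $V$.
\end{itemize}

\begin{definition}
\label{Def:Code}
Let $n>d\geq k\geq 1$. An $(n,k,d)$ exact-repair code with parameters $(\alpha,\beta,B)$ consists of a file $W$ with $H(W)=B$ and nodes $Z_1,\ldots,Z_n\preceq W$ with $H(Z_i)\leq\alpha$, such that:
\begin{enumerate}
\item Any $k$ nodes determine $W$.
\item For every $j$ and every set $D$ of $d$ other nodes there are messages $S_{ij}^D\preceq Z_i$, $i\in D$, of entropy at most $\beta$ each, that together determine $Z_j$.
\end{enumerate}
The $(n,k,d)$ region is the closure of the set of pairs $(\alpha/B,\beta/B)$ over all such codes with $B>0$.
\end{definition}

Concatenating codes adds their parameters, so the region is convex. Deleting all but $d+1$ nodes leaves a code with the same parameters. Hence it suffices to prove outer bounds for $n=d+1$. There each node has a single set of helpers, and we obtain an object of the following kind with $H(Z)=B$.

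\begin{definition}
A repair scheme consists of random variables $Z_1,\ldots,Z_n$ and messages $S_{ij}\preceq Z_i$, $i\neq j$, such that $Z_j\preceq S_{*j}$ for all $j$.
\end{definition}

Messages may be constant, so a repair scheme can also describe a code in which each node has its own small set of helpers.

We will enlarge the probability space using the following standard construction~\cite{ZY,DFZ}.

\begin{fact}
\label{Fact:Copy}
Given random variables $X$ and $Y$, one can adjoin a random variable $\tilde X$ such that $(\tilde X,Y)$ has the same distribution as $(X,Y)$, and given $Y$ the variable $\tilde X$ is independent of all variables defined before it.
\end{fact}

Indeed, one draws $\tilde X$ from the conditional distribution of $X$ given the value of $Y$, using fresh randomness. We call $\tilde X$ a {\it copy of $X$ over $Y$}. It says as much about each function of $Y$ as $X$ does, and it says nothing beyond $Y$.

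We end the section with the codes that our bounds will match.

{\it Cascade codes.} Put $c=d-k$. For an integer $\mu\geq -1$ define $\bv_\mu=(\alpha_\mu,\beta_\mu,B_\mu)$ by
\begin{equation}
\label{Eqn:Cascade}
\sum_\mu\alpha_\mu z^\mu=\frac{(1+z)^k}{1-cz},\qquad
\sum_\mu\beta_\mu z^\mu=\frac{z(1+z)^{k-1}}{1-cz},\qquad
B_\mu=k\alpha_\mu-\binom{k}{\mu+1}.
\end{equation}
In particular $\bv_{-1}=(0,0,-1)$ and $\bv_0=(1,0,0)$. When $c=0$ and $1\leq\mu\leq d$ these are the parameters~(\ref{Eqn:Layered}).

\begin{fact}[\cite{EM20}]
\label{Fact:Cascade}
For all $n>d\geq k\geq \mu\geq 1$ there is a linear $(n,k,d)$ exact-repair code over a sufficiently large finite field whose parameters, measured in field symbols, are $\bv_\mu$.
\end{fact}

The {\it cascade region} is the set of pairs that dominate, in both coordinates, a convex combination of the points $(\alpha_\mu/B_\mu,\beta_\mu/B_\mu)$, $1\leq\mu\leq k$. By Fact~\ref{Fact:Cascade} it is contained in the $(n,k,d)$ region. The conjecture of~\cite{EM20} is that the two coincide.

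\section{Lower Bound and the Tradeoff for $k=d$}\label{Sec:LowerBound}

We bound the repair traffic from below in terms of the content and the redundancy of the nodes. The bound does not use the parameter $k$, and it allows nodes and messages of unequal sizes.

\begin{theorem}
\label{Theorem:LowerBound}
For every repair scheme and every integer $\ell\geq 1$,
\begin{equation}
\label{Eqn:LowerBound}
\binom{\ell+1}{2}H(Z)\leq\binom{\ell}{2}\sum_{i}H(Z_i)+\sum_{i>j}H(S_{ij}).
\end{equation}
\end{theorem}
\begin{proof}
We reveal information about the nodes in $\ell$ rounds, according to the following algorithm.
\begin{center}
\fbox{%
\parbox{13cm}{%
1.\ \ Let $t=0$ and let $U_0$ be a constant.

2.\ \ While $t<\ell$:

3.\ \ \hspace{1cm} For $i=1,\ldots,n$ let $V_i$ be a copy of $Z_{<i}$ over $(Z_i,U_t)$.

4.\ \ \hspace{1cm} Set $U_{t+1}=(U_t,V_1,\ldots,V_n)$.

5.\ \ \hspace{1cm} Increment $t$.
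}%
}
\end{center}
On a layered code, a round uncovers in each group the last symbol that is still hidden, so every group shrinks by one. In general we measure the size, the rank and the traffic that remain after $t$ rounds:
$$
s_t=\sum_i H(Z_i\mid U_t),\qquad \rho_t=H(Z\mid U_t),\qquad b_t=\sum_{i>j}H(S_{ij}\mid U_t).
$$
Let $h_t=s_t-\rho_t$ be the remaining redundancy. By the chain rule,
\begin{equation}
\label{Eqn:ChainRule}
\rho_t=\sum_i H(Z_i\mid Z_{<i},U_t),\qquad h_t=\sum_i I(Z_i;Z_{<i}\mid U_t).
\end{equation}
Fix a round $t<\ell$ and write $V=(V_1,\ldots,V_n)$ for its copies. The triples $(V_i,Z_i,U_t)$ and $(Z_{<i},Z_i,U_t)$ have the same distribution. So for every $F\preceq Z_i$,
\begin{equation}
\label{Eqn:Imitate}
H(F\mid U_{t+1})\leq H(F\mid V_i,U_t)=H(F\mid Z_{<i},U_t).
\end{equation}
We follow the three quantities through the round.

{\bf Size:} Apply~(\ref{Eqn:Imitate}) to $F=Z_i$ and sum over $i$. By~(\ref{Eqn:ChainRule}),
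\begin{equation}
\label{Eqn:Size}
s_{t+1}\leq\rho_t.
\end{equation}

{\bf Rank:} By Fact~\ref{Fact:Copy} we have $H(V\mid Z,U_t)=\sum_i H(V_i\mid Z_i,U_t)$. Also $H(V\mid U_t)\leq\sum_i H(V_i\mid U_t)$. Therefore
\begin{equation}
\label{Eqn:Rank}
\rho_t-\rho_{t+1}=I(V;Z\mid U_t)\leq\sum_i I(V_i;Z_i\mid U_t)=\sum_i I(Z_{<i};Z_i\mid U_t)=h_t.
\end{equation}

{\bf Traffic:} Fix a node $j$. The messages $S_{ij}$ with $i<j$ are functions of $Z_{<j}$. Hence $Z_j$ is determined by $Z_{<j}$ and the messages $S_{ij}$ with $i>j$, and
\begin{align*}
H(Z_j\mid Z_{<j},U_t)&=\sum_{i>j}I\left(Z_j;S_{ij}\mid Z_{<j},S_{j+1,j},\ldots,S_{i-1,j},U_t\right)\\
&\leq\sum_{i>j}I(Z_{<i};S_{ij}\mid U_t).
\end{align*}
The inequality holds because $Z_j$, $Z_{<j}$ and $S_{j+1,j},\ldots,S_{i-1,j}$ are all functions of $Z_{<i}$. By~(\ref{Eqn:Imitate}) with $F=S_{ij}$, the $i$-th term of the last sum is at most $H(S_{ij}\mid U_t)-H(S_{ij}\mid U_{t+1})$. Summing over $j$ and using~(\ref{Eqn:ChainRule}) we get
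\begin{equation}
\label{Eqn:Traffic}
b_t-b_{t+1}\geq\rho_t.
\end{equation}

It remains to combine the rounds. From~(\ref{Eqn:Size}) and~(\ref{Eqn:Rank}),
$$h_{t+1}=s_{t+1}-\rho_{t+1}\leq\rho_t-\rho_{t+1}\leq h_t.$$
Thus the redundancy never grows, and~(\ref{Eqn:Rank}) gives $\rho_t\geq\rho_0-th_0$. Since $b_\ell\geq 0$, summing~(\ref{Eqn:Traffic}) yields
$$
b_0\geq\sum_{t=0}^{\ell-1}\rho_t\geq \ell\rho_0-\binom{\ell}{2}(s_0-\rho_0)=\binom{\ell+1}{2}\rho_0-\binom{\ell}{2}s_0.
$$
This is~(\ref{Eqn:LowerBound}).
\end{proof}

For a non-linear code the copies may reveal more about a node than~(\ref{Eqn:Imitate}) guarantees, and their joint information may be smaller than~(\ref{Eqn:Rank}) allows. Either effect only lowers the remaining redundancy. This is why the proof never has to extract the information that two nodes share.

\begin{theorem}
\label{Theorem:KEqualsD}
Every $(n,k,d)$ exact-repair code satisfies~(\ref{Eqn:IntroMain}). For $k=d$ and every $n>d$, the $(n,d,d)$ region equals the cascade region. It is described by $B\leq d\alpha$ and the inequalities~(\ref{Eqn:IntroMain}) with $1\leq\ell\leq d$.
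\end{theorem}
\begin{proof}
Applying theorem~\ref{Theorem:LowerBound} to $d+1$ of the nodes gives~(\ref{Eqn:IntroMain}). The bound $B\leq k\alpha$ holds because $k$ nodes determine the file.

For the parameters~(\ref{Eqn:Layered}) put $g=\binom{d+1}{\mu+1}$. Then $(d+1)\alpha=(\mu+1)g$, $\binom{d+1}{2}\beta=\binom{\mu+1}{2}g$ and $B=\mu g$. So the right side of~(\ref{Eqn:IntroMain}) exceeds the left side by
$$\frac{g}{2}\,(\ell-\mu)(\ell-\mu-1).$$
Thus for $2\leq\ell\leq d$ the $\ell$-th inequality says that $(\alpha/B,\beta/B)$ lies on or above the line through the points with $\mu=\ell-1$ and $\mu=\ell$. The first inequality says the same about the horizontal line through the point with $\mu=1$. The abscissas $\frac{\mu+1}{\mu(d+1)}$ of the points decrease with $\mu$, and the last one is $1/d$. Hence a pair that satisfies all the stated inequalities lies in the cascade region. Fact~\ref{Fact:Cascade} gives the reverse inclusion.
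\end{proof}

Theorem~\ref{Theorem:LowerBound} also bounds the rate of any code in terms of its repair traffic alone.

\begin{corollary}
\label{Cor:Rate}
Suppose that a repair scheme has $\sum_i H(Z_i)\leq n\alpha$ and $\sum_{i\neq j}H(S_{ij})\leq r\cdot n\alpha$ for some reals $\alpha>0$ and $r\geq 0$. Then
$$\frac{H(Z)}{n\alpha}\leq\frac{r}{r+1}.$$
\end{corollary}
\begin{proof}
After reversing the order of the nodes if necessary, $\sum_{i>j}H(S_{ij})\leq rn\alpha/2$. By~(\ref{Eqn:LowerBound}) the rate is at most $\frac{\ell(\ell-1)+r}{\ell(\ell+1)}$. Choose $\ell=\lfloor r\rfloor+1$. Then
$$(r+1)\left(\ell(\ell-1)+r\right)-r\ell(\ell+1)=(\ell-r)(\ell-r-1)\leq 0,$$
which proves the claim.
\end{proof}

Corollary~\ref{Cor:Rate} contains the rate bound for codes with locality $r$, where each of $r$ helpers sends its whole content. When $r$ is an integer and $r+1$ divides $n$, disjoint parity groups of size $r+1$ attain it. So contacting more helpers and taking less from each cannot improve on the rate of plain local parities. By contrast, with $k=d\rightarrow\infty$, $n=d+1$ and $d\beta=r\alpha$, the cut-set bound permits rate $1-\frac{1}{2r}$ for $r\geq 1$. For large $r$ exact repair therefore needs about twice the redundancy that~(\ref{Eqn:CutSet}) suggests.

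\section{The Tradeoff for $k<d$}\label{Sec:General}

When $k<d$ the inequalities~(\ref{Eqn:IntroMain}) remain valid, but they ignore the fact that $k$ nodes already determine the file. We bring this fact in by induction on $k$. Throughout the section $c=d-k\geq 0$ is fixed and $n=d+1=k+c+1$. A prime marks the quantity obtained by replacing $k$ with $k-1$ and keeping $c$.

\subsection{The conjectured boundary}

For $0\leq\mu\leq k$ put $r_\mu=B_\mu/\alpha_\mu$. We have
\begin{equation}
\label{Eqn:RIncreasing}
0=r_0<r_1<\cdots<r_k=k.
\end{equation}
Indeed, for $\mu<k$ the reciprocal of $k-r_\mu$ is $\sum_{j\geq 0}c^j\binom{k}{\mu-j}/\binom{k}{\mu+1}$. Each term is non-decreasing in $\mu$ by log-concavity of the binomial coefficients, and the term $j=0$ is strictly increasing.

By~(\ref{Eqn:RIncreasing}), for each $1\leq\ell\leq k$ there is a unique linear form
$$L_\ell(\alpha,\beta,B)=\beta+x_\ell\,\alpha-y_\ell B$$
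that vanishes on $\bv_{\ell-1}$ and $\bv_\ell$. We also set $L_0=\beta$, with $x_0=y_0=0$; it vanishes on $\bv_{-1}$ and $\bv_0$. For $0\leq\ell<k$ the difference $D_\ell=L_{\ell+1}-L_\ell$ does not involve $\beta$ and vanishes on $\bv_\ell$. Hence
\begin{equation}
\label{Eqn:D}
D_\ell=\theta_\ell(r_\ell\,\alpha-B),\qquad \theta_\ell=y_{\ell+1}-y_\ell,\qquad \theta_\ell r_\ell=x_{\ell+1}-x_\ell.
\end{equation}
We extend these sequences by one step, setting $\theta_k=\theta_{k-1}$, $D_k=\theta_k(k\alpha-B)$ and $L_{k+1}=L_k+D_k$. Then~(\ref{Eqn:D}) holds for $\ell=k$ too. The form $L_{k+1}$ vanishes on $\bv_k$ and on $\bv_{k+1}=c\,\bv_k$.

The next lemma expresses the forms for $k$ through the forms for $k-1$.

\begin{lemma}
\label{Lemma:Recursion}
All the numbers $\theta_\ell$ and $x_\ell$ are non-negative. If $k\geq 2$ and $1\leq\ell\leq k$, then
\begin{equation}
\label{Eqn:Recursion}
X_\ell L_\ell=X_\ell\,\beta+(x'_\ell+y'_{\ell-1})\,\alpha-y'_\ell B,\qquad\mbox{where } X_\ell=1+\theta'_{\ell-1}(d-r'_{\ell-1})\geq 1.
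\end{equation}
\end{lemma}
\begin{proof}
For every $k$ we have $x_1=0$ and $\theta_0=y_1=\beta_1/B_1>0$. By~(\ref{Eqn:D}), non-negativity of the $x_\ell$ follows from that of the $\theta_\ell$. This settles $k=1$, and we proceed by induction.

Let $k\geq 2$. The induction hypothesis and $r'_{\ell-1}\leq k-1<d$ give $X_\ell\geq 1$. Formulas~(\ref{Eqn:Cascade}) imply $\alpha_\mu-(c+1)\beta_\mu=\binom{k-1}{\mu}$, and then for all $\mu\geq 0$,
\begin{align*}
\alpha'_{\mu-1}&=\beta_\mu, & \alpha'_\mu&=\alpha_\mu-\beta_\mu, & \beta'_\mu+\beta'_{\mu-1}&=\beta_\mu,\\
B'_{\mu-1}&=d\beta_\mu-\alpha_\mu, & B'_\mu+B'_{\mu-1}&=B_\mu-\alpha_\mu. & &
\end{align*}
Let $K_\ell$ denote the right side of the first equation in~(\ref{Eqn:Recursion}). Substituting these identities and using~(\ref{Eqn:D}) we get
\begin{equation}
\label{Eqn:Pascal}
K_\ell(\bv_\mu)=L'_\ell(\bv'_\mu)+L'_{\ell-1}(\bv'_{\mu-1}).
\end{equation}
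Both terms on the right vanish for $\mu\in\{\ell-1,\ell\}$. By uniqueness $K_\ell=X_\ell L_\ell$.

Now let $1\leq\ell<k$. By~(\ref{Eqn:Pascal}),
$$
X_{\ell+1}\,\theta_\ell\,\alpha_{\ell-1}(r_\ell-r_{\ell-1})=X_{\ell+1}L_{\ell+1}(\bv_{\ell-1})=D'_\ell(\bv'_{\ell-1})+D'_{\ell-1}(\bv'_{\ell-2}).
$$
Both terms on the right are non-negative, by the induction hypothesis and~(\ref{Eqn:RIncreasing}). (For $\ell=1$ the second one equals $\theta'_0$.) Hence $\theta_\ell\geq 0$, and so also $\theta_k\geq 0$.
\end{proof}

We need two more sign conditions at the ends of the sequence $\{\theta_\ell\}$.

\begin{lemma}
\label{Lemma:Signs}
For every $k\geq 1$ and $\ell\in\{1,k\}$,
$$\theta_\ell\geq\theta_{\ell-1}\qquad\mbox{and}\qquad\theta_\ell(n-r_\ell)\leq\theta_{\ell-1}(n-r_{\ell-1}).$$
\end{lemma}
\begin{proof}
For $\ell=k$ this follows from $\theta_k=\theta_{k-1}\geq 0$ and $r_k>r_{k-1}$. So let $\ell=1$ and $k\geq 2$. Put
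$$P=k+1+2c,\qquad Q=k+1+3c,\qquad R=k(k+1)+4c(k+1)+6c^2.$$
We have $\bv_1=(d,1,kP/2)$, $\alpha_2=\binom{k}{2}+ck+c^2$ and $\beta_2=d-1$. Substituting $\bv_1$ and $\bv_2$ one verifies that
\begin{equation}
\label{Eqn:LTwo}
L_2=\beta+\frac{2Q}{R}\,\alpha-\frac{6(k+2c)}{kR}\,B.
\end{equation}
Consequently
$$\theta_0=\frac{2}{kP},\qquad r_1=\frac{kP}{2d},\qquad\theta_1=\frac{x_2}{r_1}=\frac{4dQ}{kPR}.$$
The first claim is $2dQ\geq R$, and indeed $2dQ-R=k(k+1)+c(4k-2)$. The second claim is $nR\geq Q(2nd-kP)$. Here $2nd-kP=k(k+1)+2c(k+1)+2c^2$, and the left side exceeds the right side by $2c(c+1)(k+1)$.
\end{proof}

\subsection{The induction}

Let $Z_1,\ldots,Z_n$ be nodes with messages $S_{ij}\preceq Z_i$. We work with the code that remains when some side information is given for free.

\begin{definition}
A random variable $U$ is $k$-admissible if $Z_j\preceq(S_{*j},U)$ for every $j$, and any $k$ nodes together with $U$ determine $Z$. For a random variable $U$ we put
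$$
\alpha(U)=\frac1n\sum_i H(Z_i\mid U),\qquad\beta(U)=\frac{1}{n(n-1)}\sum_{i\neq j}H(S_{ij}\mid U),\qquad B(U)=H(Z\mid U).
$$
For a linear form $L$ we abbreviate $L(\alpha(U),\beta(U),B(U))$ to $L(U)$.
\end{definition}

If $U$ is $k$-admissible and $U\preceq V$, then $V$ is $k$-admissible. Averaging over sets of $k$ nodes gives $B(V)\leq k\alpha(V)$, that is,
\begin{equation}
\label{Eqn:Trivial}
D_k(V)\geq 0.
\end{equation}

The induction needs a statement that is stronger than $L_\ell\geq 0$. It applies $L_\ell$ to the part of the code that $V$ reveals, and $L_{\ell+1}$ to the part that stays hidden.

\begin{lemma}
\label{Lemma:TwoLevel}
Let $k\geq 1$ and $\ell\in\{1,k-1\}$. If $U$ is $k$-admissible and $U\preceq V$, then
\begin{equation}
\label{Eqn:TwoLevel}
L_\ell(U)+D_\ell(V)\geq 0.
\end{equation}
\end{lemma}
\begin{proof}
Let $k=1$. Then $L_1=\beta-B/d$. For each $j$ we have $B(U)=H(Z_j\mid U)\leq\sum_{i\neq j}H(S_{ij}\mid U)$, and averaging over $j$ gives $L_1(U)\geq 0$. The case $\ell=1$ follows by~(\ref{Eqn:Trivial}). For $\ell=0$ the left side of~(\ref{Eqn:TwoLevel}) is $\beta(U)-B(V)/d\geq L_1(U)\geq 0$.

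Now let $k\geq 2$, and fix a node $j$. Let $C$ be a copy of $V$ over $(S_{*j},U)$, and define
$$U_1=(U,Z_j),\qquad V_1=(U,Z_j,C),\qquad V_2=(V,S_{*j}).$$
Then $U_1\preceq V_1$ and $U_1\preceq V_2$. Consider the $n-1$ nodes other than $j$, with the messages among them, and write $\alpha'(\cdot)$, $\beta'(\cdot)$, $B'(\cdot)$ for their parameters. The variable $U_1$ is $(k-1)$-admissible for these nodes, because it supplies the content of node $j$ and all messages sent by node $j$. We claim that
\begin{equation}
\label{Eqn:ThreeLevel}
L'_{\ell-1}(U_1)+D'_{\ell-1}(V_1)+D'_\ell(V_2)\geq 0.
\end{equation}

{\bf Case 1:} $\ell=k-1$. The first two terms have a non-negative sum by the induction hypothesis for $U_1\preceq V_1$. The third term is non-negative by~(\ref{Eqn:Trivial}).

{\bf Case 2:} $\ell=1$. We have $D'_0(V_1)=-\theta'_0B'(V_1)\geq-\theta'_0B'(U_1)=D'_0(U_1)$. So the left side of~(\ref{Eqn:ThreeLevel}) is at least $L'_1(U_1)+D'_1(V_2)$, which is non-negative by the induction hypothesis for $U_1\preceq V_2$.

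We next express~(\ref{Eqn:ThreeLevel}) through $U$ and $V$. For $Y\in\{U,V\}$ put
$$z(Y)=H(Z_j\mid Y),\qquad m(Y)=\frac1d\sum_{i\neq j}H(S_{ij}\mid Y),\qquad g(Y)=H(S_{*j}\mid Z_j,Y).$$
Since $Z_j\preceq(S_{*j},Y)$,
\begin{equation}
\label{Eqn:G}
z(Y)+g(Y)=H(S_{*j}\mid Y)\leq d\,m(Y).
\end{equation}
Moreover $\beta'(U_1)\leq\beta'(U)$, and
\begin{align*}
\alpha'(U_1)&\leq\alpha'(U), & B'(U_1)&=B(U)-z(U),\\
\alpha'(V_1)&\leq\alpha'(U)-m(U)+m(V), & B'(V_1)&=B(U)-z(U)-g(U)+g(V),\\
\alpha'(V_2)&\leq\alpha'(V)-m(V), & B'(V_2)&=B(V)-z(V)-g(V).
\end{align*}
The first and third rows follow from the chain rule, $S_{ij}\preceq Z_i$ and~(\ref{Eqn:G}). For the second row recall that $(C,S_{*j},U)$ and $(V,S_{*j},U)$ have the same distribution, and that $U\preceq V$. Thus for $i\neq j$,
\begin{align*}
H(Z_i\mid V_1)&\leq H(S_{ij}\mid U,C)+H(Z_i\mid S_{ij},U)\\
&=H(S_{ij}\mid V)+H(Z_i\mid U)-H(S_{ij}\mid U).
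\end{align*}
Also $C$ is independent of $Z$ given $(S_{*j},U)$, and $Z_j\preceq(S_{*j},U)$. Therefore
$$B'(U_1)-B'(V_1)=I(C;Z\mid U,Z_j)=I(C;S_{*j}\mid U,Z_j)=I(V;S_{*j}\mid U,Z_j)=g(U)-g(V).$$

By lemma~\ref{Lemma:Recursion} the coefficients of $\alpha'(\cdot)$ and $\beta'(\cdot)$ in~(\ref{Eqn:ThreeLevel}) are non-negative. So we may substitute the estimates above, which gives
\begin{align*}
0\leq{}&\beta'(U)+x'_{\ell-1}\alpha'(U)-y'_{\ell-1}\bigl(B(U)-z(U)\bigr)\\
&+\theta'_{\ell-1}\Bigl(r'_{\ell-1}\bigl(\alpha'(U)-m(U)+m(V)\bigr)-B(U)+z(U)+g(U)-g(V)\Bigr)\\
&+\theta'_\ell\Bigl(r'_\ell\bigl(\alpha'(V)-m(V)\bigr)-B(V)+z(V)+g(V)\Bigr).
\end{align*}
The coefficient of $g(U)$ is $\theta'_{\ell-1}\geq 0$. The coefficient of $g(V)$ is $\theta'_\ell-\theta'_{\ell-1}$, which is non-negative by lemma~\ref{Lemma:Signs} applied to $k-1$. So by~(\ref{Eqn:G}) we may replace each $g(Y)$ with $d\,m(Y)-z(Y)$.

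We now average over $j$. Both $\alpha'(Y)$ and $z(Y)$ average to $\alpha(Y)$, and both $\beta'(Y)$ and $m(Y)$ average to $\beta(Y)$. By~(\ref{Eqn:D}) the terms in $U$ add up to
$$X_\ell\,\beta(U)+(x'_\ell+y'_{\ell-1})\,\alpha(U)-y'_\ell B(U),$$
and the terms in $V$ add up to
$$(X_{\ell+1}-X_\ell)\,\beta(V)+(\theta'_\ell r'_\ell+\theta'_{\ell-1})\,\alpha(V)-\theta'_\ell B(V).$$
In view of~(\ref{Eqn:Recursion}) we have proved that
\begin{equation}
\label{Eqn:Weighted}
X_\ell\bigl(L_\ell(U)-L_\ell(V)\bigr)+X_{\ell+1}L_{\ell+1}(V)\geq 0.
\end{equation}
This holds for every $k$-admissible pair $U\preceq V$. Applied to the pair $(V,V)$ it shows that $L_{\ell+1}(V)\geq 0$. Since $n'=d$, lemma~\ref{Lemma:Signs} for $k-1$ gives $X_{\ell+1}\leq X_\ell$. Hence~(\ref{Eqn:Weighted}) remains true with $X_\ell$ in place of $X_{\ell+1}$. Dividing by $X_\ell$ we obtain~(\ref{Eqn:TwoLevel}).
\end{proof}

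The bounds for codes now follow.

\begin{theorem}
\label{Theorem:General}
Let $2\leq k\leq d$. The parameters of every exact-repair code with these $k$ and $d$, on any number of nodes, satisfy $L_\ell(\alpha,\beta,B)\geq 0$ for $\ell\in\{1,2,k-1,k\}$.
\end{theorem}
\begin{proof}
Keep $d+1$ of the nodes and let $U$ be a constant, which is $k$-admissible. Let $\ell\in\{1,k-1\}$. Lemma~\ref{Lemma:TwoLevel} with $V=Z$ gives $L_\ell(U)\geq 0$, and with $V=U$ it gives $L_{\ell+1}(U)\geq 0$. It remains to note that $\alpha(U)\leq\alpha$, $\beta(U)\leq\beta$ and $B(U)=B$, and that the coefficients $x_\ell$ are non-negative.
\end{proof}

\begin{corollary}
\label{Cor:SmallK}
For $2\leq k\leq 4$ and all $n>d\geq k$, the $(n,k,d)$ region equals the cascade region.
\end{corollary}
\begin{proof}
For these $k$ theorem~\ref{Theorem:General} covers all $1\leq\ell\leq k$. By~(\ref{Eqn:RIncreasing}) the abscissas $1/r_\mu$ of the cascade points decrease to $1/k$. Every code has $\alpha/B\geq 1/k$. If $\alpha/B\geq 1/r_1$, then $L_1\geq 0$ shows that its pair dominates the first cascade point. Otherwise $1/r_\ell\leq\alpha/B\leq 1/r_{\ell-1}$ for some $\ell\geq 2$, and $L_\ell\geq 0$ shows that its pair lies on or above the segment between two consecutive cascade points. Fact~\ref{Fact:Cascade} gives the reverse inclusion.
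\end{proof}

For example, when $k=4$ and $d=5$ the cascade parameters are $(5,1,14)$, $(11,4,40)$, $(15,7,59)$ and $(16,8,64)$. For every $n\geq 6$ the region is
$$
B\leq 14\beta,\qquad 9B\leq 16\alpha+46\beta,\qquad 17B\leq 44\alpha+49\beta,\qquad B\leq 3\alpha+2\beta,\qquad B\leq 4\alpha.
$$

For larger $k$, theorem~\ref{Theorem:General} shows that the cascade codes with $\mu\in\{1,2,k-2,k-1,k\}$ lie on the boundary of the region. Our induction stops there. Each step splits a piece of side information in two, and only at the two ends of the range of $\ell$ can one of the halves be discarded. The first case that we leave open is the inequality $L_3\geq 0$ for $k=5$ and $d=6$.

\end{document}
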